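\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Roll}{Roll}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Gauss diagram formulae for finite type 1-cocycles]{Gauss diagram formulae for all finite type 1-cocycles of long knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

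\begin{abstract}
We show that a 1-cohomology class of the space of long knots, with coefficients in any abelian group, has Vassiliev order at most $n$ if and only if it is represented by a combinatorial 1-cocycle counting Gauss diagrams with a triangle and at most $n-2$ other arrows. This is the analogue of Goussarov's theorem for 1-cocycles. It proves Zhang's conjecture that the combinatorial order equals the Vassiliev order, and Mortier's conjecture that arrow germ formulae are of finite type. We deduce Zhang's conjecture on bases up to order 4, over $\Q$ and $\Z/2\Z$, together with its integral version. We also extend Zhang's theorem on pairings with the rotation, rolling and bracket loops to every finite type class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A knot invariant is a 0-cocycle on the space $\K$ of long knots in $\R^3$. Invariants of finite type have a complete combinatorial description. An invariant which counts subdiagrams with at most $n$ arrows in a Gauss diagram has order at most $n$ \cite{PV94}, and by Goussarov's theorem every invariant of order at most $n$ has such a formula \cite{GPV00}. This paper treats the same question for 1-cocycles, which are evaluated on loops of knots.

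Vassiliev's notion of order makes sense in every cohomological dimension \cite{Vas90}. The first nontrivial class in $H^1(\K)$, due to Teiblum and Turchin, has order 3. Vassiliev gave a formula for it modulo 2 which involves geometric conditions \cite{Vas01}. A second source of classes, developed by Fiedler, is to attach weights to Reidemeister moves. In this way Mortier found an integral 1-cocycle $\alpha_3^1$ whose reduction modulo 2 is the Teiblum--Turchin class \cite{Mor15a}. Zhang recently found two more integral 1-cocycles $\beta_1,\beta_2$ and a 1-cocycle $\beta_3$ over $\Z/2\Z$ \cite{Zha26}. All four have the following form.

\begin{definition}[\cite{Zha26}]\label{def:order}
A \textbf{Gauss diagram with a triangle} is a based Gauss diagram containing the triangle of an R3 move. Its other arrows are called \textbf{contributing arrows}. We let all arrows carry signs, so the triangle records the full type of the move. For such a diagram $A$ and an R3 move $p$, let $\langle A,p\rangle$ be the number of occurrences of $A$ in the Gauss diagram of $p$, with the triangles matched. A 1-cocycle with values in an abelian group $G$ has \textbf{combinatorial order at most $n$} if its value on a generic path is
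\[
\sum_{\text{R3 moves }p}\operatorname{sign}(p)\sum_A \langle A,p\rangle\, g_A ,\qquad g_A\in G,
\]
where each $A$ has at most $n-2$ contributing arrows. Here $\operatorname{sign}(p)=\pm1$ is the usual coorientation of R3 moves.
\end{definition}

Unsigned arrows and coarser types of triangles, which are also allowed in \cite{Zha26}, are linear combinations of these. Our main result says that the two sources give the same classes, order by order.

\begin{maintheorem}\label{main}
Let $G$ be an abelian group, let $n\ge2$, and let $\xi\in H^1(\K;G)$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\xi$ has order at most $n$ in the sense of Vassiliev.
\item $\xi$ is represented by weights on Reidemeister moves which are polynomials of degree at most $n$ in the over/under data of the crossings (Definition~\ref{def:poly}).
\item $\xi$ is represented by a 1-cocycle of combinatorial order at most $n$.
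\end{enumerate}
In (iii) one can arrange that an R3 move has weight zero whenever the first of its three strands along the knot is on top.
\end{maintheorem}

In particular the combinatorial order equals the Vassiliev order, which is \cite[Conjecture 1.4]{Zha26}. The theorem is stronger than that conjecture, since it does not assume that $\xi$ has a formula to begin with. Fiedler had pointed out that the existence of Gauss diagram formulae for finite type 1-cocycles was unknown \cite{Fie13}. Each term of an arrow germ formula of degree $n$ involves at most $n$ crossings, so the implication (ii)$\Rightarrow$(i) also proves \cite[Conjecture 1]{Mor15a}.

The next result proves \cite[Conjecture 1.3]{Zha26} and adds the integral case.

\begin{maintheorem}\label{four}
The classes of $\alpha_3^1,\beta_1,\beta_2$ form a basis of the group of 1-cohomology classes of Vassiliev order at most $4$, over $\Z$ and over $\Q$. Their reductions modulo $2$, together with $\beta_3$, form a basis over $\Z/2\Z$.
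\end{maintheorem}

Let $\Rot(f)$, $\Roll_0(f)$ and $[f,g]_0$ be the rotation, zero-framed rolling and zero-framed bracket loops of \cite[Section 2]{Zha26}. Theorem~1 of \cite{Zha26} describes their pairings with the cocycles of Definition~\ref{def:order}. That restriction can now be removed.

\begin{maintheorem}\label{pair}
Let $\xi$ be any class in $H^1(\K)$ of Vassiliev order at most $n$, $n\ge 2$, with coefficients in a field. Then $\xi(\Rot(f))$ is a Vassiliev invariant of order at most $n-1$, $\xi(\Roll_0(f))$ is one of order at most $n$, and $\xi([f,g]_0)$ is a finite type invariant of the pair $(f,g)$ of total order at most $n$.
\end{maintheorem}

The closest recent work is that of Mortier \cite{Mor26}. Using Moriya's theorem that the Vassiliev spectral sequence collapses over $\Q$ \cite{Mo25}, he obtains one rational class of order 4 and three of order 5 from their principal parts. He notes that a proof relating the constructions of \cite{Mor15a,Mor15b,Zha26} to Vassiliev's cohomology was missing. Theorem~\ref{main} supplies that relation in dimension one, and shows that his new classes have Gauss diagram formulae. Our proof uses no collapse theorem.

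Several ideas come from earlier work. The filtration by polynomials on the chambers of an arrangement is due to Varchenko and Gelfand \cite{VG87}. Building a formula by working down the order filtration is Vassiliev's method \cite{Vas01}. Expanding around descending diagrams, and the sliding argument of Lemma~\ref{gauss}, are adapted from Goussarov's proof \cite{GPV00}; see also \cite{Rou07}. The calculations in group rings are those of Fox calculus \cite{Fox53}. The main additional ingredient is a Poincar\'e lemma with a bound on polynomial degree, Proposition~\ref{poincare}.

As in Goussarov's theorem, our formulae are cocycles on classical knots, and nothing is claimed about virtual knots. The proof of Theorem~\ref{main} involves no computer calculation. Theorem~\ref{four} uses the computer-assisted results of Zhang and Turchin quoted in Section~\ref{sec:four}.

\subsection{Plan of the paper}
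Section~\ref{sec:cocycles} sets up combinatorial 1-cocycles and their filtration. Section~\ref{sec:vass} proves (i)$\Leftrightarrow$(ii). Section~\ref{sec:pins} develops a calculus of polynomial functions on plane curves with obstacles. Section~\ref{sec:formula} uses it to prove (ii)$\Rightarrow$(iii). Section~\ref{sec:four} deduces Theorems~\ref{four} and~\ref{pair}.

\section{Combinatorial 1-cocycles}\label{sec:cocycles}

\subsection{Polynomial weights}
We write a long knot as $(\gamma,z)$, where $\gamma$ is a plane curve and $z$ is the height, and we call the parameter \emph{time}. Outside Section~\ref{sec:vass}, curves are drawn in a large disc and are straight outside it. A plane curve is \emph{generic} if it is an immersion whose multiple points are transverse double points.

A crossing with times $s<t$ is \emph{descending} if $z(s)>z(t)$ and \emph{ascending} otherwise. We put $h=0$ in the first case and $h=1$ in the second. Its \emph{planar sign} is the sign of $\det(\gamma'(s),\gamma'(t))$. The planar sign and $h$ carry the same information as the direction and sign of the corresponding arrow.

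Let $C_0$ be the free abelian group on diagrams up to planar isotopy. Let $C_1$ be the free abelian group on Reidemeister moves, a reversed move being the negative of the move. A \emph{combinatorial 1-cocycle} is a homomorphism $\phi\colon C_1\to G$ which vanishes on null-homotopic generic loops. It represents a class in $H^1(\K;G)$. This class is unchanged by subtracting $\delta\psi=\psi\circ\partial$, for any $\psi\colon C_0\to G$.

The \emph{states} of a generic plane curve, or of a move of plane curves, are its lifts to diagrams or to Reidemeister moves. A crossing outside the move has two states. An R1 or R2 move has two local states, descending and ascending. An R3 move has six. If its strands are numbered $1,2,3$ in the order of time, then
\[
1,\quad h_{12},\quad h_{13},\quad h_{23},\quad h_{12}h_{13},\quad h_{13}h_{23}
\]
form a basis of the integer-valued functions on these six states.

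\begin{definition}\label{def:poly}
A cocycle $\phi$ is \textbf{polynomial of degree at most $n$} if, on the states of each move of plane curves, it is a polynomial of degree at most $n$ in the functions $h$, with coefficients in $G$.
\end{definition}

An occurrence of a diagram $A$ as in Definition~\ref{def:order} is detected by a function of the six local states times at most $n-2$ factors $h$ or $1-h$. This proves (iii)$\Rightarrow$(ii) in Theorem~\ref{main}.

\subsection{Marks}
Let $I^k\subset C_0, C_1$ consist of the chains annihilated by all integer polynomials of degree less than $k$. We say that these chains have \emph{order at least $k$}. The boundary map preserves this filtration, and $\phi$ is polynomial of degree at most $n$ exactly when it vanishes on $I^{n+1}$. The same definitions apply to \emph{local chains}, which are made of tangles or moves in a disc. Orders add when local chains are inserted in disjoint discs.

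A \emph{mark} is the formal difference of a positive and a negative crossing. The group $C_0$ has a basis of diagrams with marks in which all unmarked crossings are descending. A basis element of $C_1$ consists of a local element from the following list and a set of marks outside the move, all other crossings being descending.
\begin{itemize}
\item R1 and R2: the descending move, of order 0, and the ascending move minus the descending move, of order 1.
\item R3: the descending move, of order 0; three elements of order 1, in which one crossing is marked and the third strand passes over or under it; and two elements of order 2. For the crossing $23$ we let strand 1 pass over.
\end{itemize}
Each outside mark adds 1 to the order, and $I^k$ is spanned by the basis elements of order at least $k$.

We call a move \emph{negligible} if it is an R2 move, a descending R1 move, or an R3 move with strand 1 on top. The negligible chains are spanned by a subset of the basis.

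A generic path of singular knots with $k$ transverse double points gives a chain in $I^k$, the alternating sum of its resolutions. It is a sum of \emph{singular moves} of three kinds:
\begin{itemize}
\item a Reidemeister move away from the marks;
\item a strand passing over or under a mark;
\item the two branches at a mark passing through a tangency in the projection.
\end{itemize}
In the last case the mark goes from one corner of a bigon to the other. The resolutions then add up to the R2 element of order 1, with a sign depending only on the projection. Thus at most one mark takes part in a singular move, and modulo $I^{k+1}$ the chain depends only on the path of marked plane curves. A cocycle vanishes on the chain of a null-homotopic loop of singular knots.

Finally, let $y$ be a local 1-chain in a disc. Let $q$ be a move outside the disc, or the sliding of a strand over or under the whole disc. Since $q$ commutes with $y$ up to homotopy, every cocycle satisfies
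\begin{equation}\label{comm}
\phi(y\text{ after }q)-\phi(y\text{ before }q)=\phi(q\text{ applied to }\partial y).
\end{equation}

\section{The Vassiliev order}\label{sec:vass}

We recall the definition from \cite[Section 2.2]{Vas01}. Let $V$ be a finite-dimensional affine space approximating the space of all long curves in $\R^3$, and let $\Sigma\subset V$ be the set of non-embeddings. A \emph{chord} $s\le t$ imposes the condition $f(s)=f(t)$, or $f'(s)=0$ if $s=t$. A finite set $I$ of chords defines a subspace $L(I)$, whose codimension is three times the \emph{complexity} of $I$. Let $\Delta(I)$ be the simplex spanned by all chords whose conditions follow from $I$, the chords being embedded generically in an auxiliary space. Put
\[
F_n=\bigcup_{\operatorname{complexity}(I)\le n}\Delta(I)\times L(I),\qquad \pi\colon F_n\longrightarrow\Sigma\subset V .
\]
A class has \emph{order at most $n$} if it is the linking number with the image of a Borel--Moore cycle of $F_n$.

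Cycles are understood in the stable sense. For large $V$, each $F_p\setminus F_{p-1}$ with $p\le n$ is an affine bundle over a base independent of $V$. So the homology of $F_n$ is independent of $V$, up to the Thom isomorphism. A stable cycle is a compatible system of classes along an increasing sequence of approximations with dense union.

\begin{proposition}\label{vass}
A class $\xi\in H^1(\K;G)$ has order at most $n$ if and only if it is represented by a cocycle which is polynomial of degree at most $n$.
\end{proposition}

We need the corresponding fact for hyperplane arrangements; compare \cite[Section 2.1]{Vas01} and \cite{VG87}. There $F_n$ denotes the union of the sets $\Delta(L)\times L$ over flats $L$ of codimension at most $n$, where $\Delta(L)$ is the simplex on the hyperplanes containing $L$.

\begin{lemma}\label{arr}
For a finite hyperplane arrangement in $\R^M$, the Borel--Moore homology of the mapping cone of $F_n\to\R^M$ is concentrated in degree $M$. It maps isomorphically onto the group of polynomials of degree at most $n$ in the indicator functions of the half-spaces. This group is a direct summand of the integer-valued functions on chambers.
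\end{lemma}

\begin{proof}
The space $F_p\setminus F_{p-1}$ is a disjoint union over flats $L$ of codimension $p$. Each piece is $L$ times the complement in $\Delta(L)$ of the faces which do not cut out $L$. The Borel--Moore homology of this complement is free, lies in degree $p-1$, and is generated by the faces spanned by $p$ independent hyperplanes \cite{Fol66,Bj92}. So $F_p\setminus F_{p-1}$ has free homology concentrated in degree $M-1$. This gives the concentration, the injectivity and the splitting.

A face spanned by $p$ independent hyperplanes is the leading part of the cycle bounding an orthant of these hyperplanes. Hence the image is generated by monomials of degree at most $n$. Conversely, every such monomial comes from a subarrangement of rank at most $n$, whose resolution lies in $F_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vass}]
We use approximations $V=U\times Z$, where $U$ consists of plane curves and $Z\cong\R^M$ of height functions. Take $U$ semialgebraic and in general position. Then its non-generic curves form the walls of the three moves and a set of codimension at least 2, and each curve has a bounded number of multiple and singular points. Take $Z$ so large that the values and derivatives of $z$ at these points are independent. Let $q\colon V\to U$ be the projection.

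Over $\gamma\in U$, the set $\Sigma$ is the arrangement of hyperplanes $z(s)=z(t)$ and $z'(s)=0$ given by the multiple and singular points of $\gamma$. The fibre of $F_n$ is the space in Lemma~\ref{arr}. If $\gamma$ is generic or lies on a wall, the chambers are its states.

Let $j\colon V\setminus\Sigma\to V$ be the inclusion. By base change, $Rq_!\,j_!\Z$ is a single sheaf $\cQ$ in degree $M$, whose stalks are freely generated by the chambers. Now apply $Rq_!$ to the fibre of $\Z_V\to R\pi_*\Z_{F_n}$. By Lemma~\ref{arr} we again get a single sheaf $\cQ_n$ in degree $M$, with free stalks. Moreover $\cQ_n=\cQ/\cI$, where the stalks of $\cI$ are the annihilators of the polynomials of degree at most $n$. Verdier duality \cite[Chapter III]{KS90} gives
\[
H^1(V\setminus\Sigma;G)=\Ext^1_U(\cQ,G),\qquad
H^{BM}_{\dim V-2}(F_n;G)=\Ext^1_U(\cQ_n,G).
\]
The linking number is the map induced by $\cQ\to\cQ_n$. Concretely, given an extension $0\to G\to\cE\to\cQ\to0$, the preimages of the chambers form the principal $G$-covering which represents the class.

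Suppose that $\xi$ has order at most $n$. It then comes from extensions $\cE$ of $\cQ_n$ along a sequence of approximations, and we may identify each with the restriction of the next. Over generic curves these sheaves are locally constant.

A planar isotopy class of generic long curves is simply connected. This follows from Smale's theorem \cite{Sma59} and the Alexander method, since the complementary regions are discs. Any path or disc in such a class can be approximated in a sufficiently large $U$. Hence there are compatible splittings $s$ of $\cE$ over the generic curves.

Let $a$ lie in the stalk of $\cQ_n$ at a point of a wall, and lift it to $\tilde a\in\cE$. On each side of the wall, $\tilde a-s(a)$ is an element of $G$. Define $\phi(a)$ to be the difference of these two elements. It is locally constant along the wall, and its sum along a loop is the holonomy of the covering. So $\phi$ represents $\xi$. It factors through $\cQ_n$, so it is polynomial of degree at most $n$.

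Conversely, let $\phi$ be such a representative. It defines an extension $\cE$ of $\cQ$, with a splitting $s$ over the generic curves whose jumps are $\phi$. Let $a\in\cI_\gamma$, for any $\gamma\in U$, and lift it to a section $\tilde a$ over a small ball. The function $\tilde a-s(a)$ is locally constant on the generic part of the ball. It does not jump across walls, because $\phi$ vanishes on $\cI$. Removing a set of codimension 2 does not disconnect the ball, so the function is constant.

Thus $a$ has a unique lift which agrees with $s(a)$ at generic curves. These lifts split $\cE$ over $\cI$, so $\cE$ is pulled back from $\cQ_n$. The construction is compatible with enlarging $V$.
\end{proof}

\section{Plane curves with pins}\label{sec:pins}

We shall study a weight by keeping the move and the marks inside small discs and varying the rest of the curve. This section deals with the resulting functions. No knots appear in it.

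\subsection{Contexts}
A \emph{pin} is a round disc with one or more \emph{visits}. A visit is a pair of boundary points, an entry and an exit, and all these points are distinct. A \emph{type} $T$ is a finite set of pins with a linear order on all their visits.

A \emph{context} of type $T$ consists of disjoint copies of the pins, placed in the plane by translations and dilations, together with smooth \emph{outer arcs}. These join $-\infty$ to the first entry, each exit to the next entry, and the last exit to $+\infty$. They need not be immersed. A pin is \emph{older} than an arc if its first visit precedes the arc. We require each arc to avoid the interiors of the pins older than it. Let $M_T$ be the set of components of the space of contexts.

A context is \emph{generic} if its arcs avoid the interiors of all pins and form a generic curve. Generic contexts in one component are related by \emph{free moves}. These are planar isotopies which do not turn the pins, plane Reidemeister moves of outer arcs, and moves of an arc across a pin which is not older than it. A function on $M_T$ is \emph{rotation invariant} if it is also unchanged by planar isotopies which turn the pins. Such a function can be evaluated on pictures with rotated pins.

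An outer arc is \emph{new} if it ends at the first visit of a pin. Otherwise it is a \emph{return arc}. Fix a generic context, called the standard one. For a return arc $\beta$, let $F_\beta$ be the fundamental group of the complement of the older pins, based at the start of $\beta$. It is free. Put $\Gamma_T=\prod_\beta F_\beta$, the product over return arcs.

\begin{lemma}\label{coord}
The components of the space of contexts are weakly contractible. Inserting loops at the starts of the return arcs of the standard context gives a bijection $\Gamma_T\to M_T$.
\end{lemma}

\begin{proof}
Build a context in the order of time, adding one arc at each stage, together with its terminal pin if the arc is new. This gives a tower of fibrations. For a new arc, shrinking the terminal pin identifies the fibre with a space of paths with a free end in the complement of the older pins. This is contractible. For a return arc $\beta$, the fibre is a space of paths with fixed ends in an aspherical surface. Its components are contractible and are indexed by $F_\beta$.
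\end{proof}

\subsection{Passes and depth}
Fill each pin of a type $T'$ with a generic picture made of smaller pins, possibly none, and strands joining the entries to the exits through them. This defines a type $T$ and a map $r\colon M_{T'}\to M_T$, called a \emph{substitution}. It is well defined, because a small pin can be older than an outer arc of $T'$ only if the pin containing it is. Two substitutions are \emph{neighbours} if they agree in all pins but one, and in that pin corresponding strands make the same visits in the same order.

A \emph{pass} of $T$ is a pair $e=(\beta,P)$, where $P$ is a pin older than the outer arc $\beta$. Let $T_e$ be obtained by enlarging $P$ to a pin $P_e$ with one more visit. This visit is made by a small \emph{finger} of $\beta$, at a fixed place on the boundary. There are two substitutions $e_0,e_1\colon M_{T_e}\to M_T$. In $e_0$ the finger stays near the boundary, and in $e_1$ it goes once counterclockwise around $P$. For $f\colon M_T\to G$ put
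\[
\Delta_ef=f\circ e_1-f\circ e_0 .
\]
Any move of $\beta$ across $P$ is, up to free moves, a change from $e_0$ to $e_1$ or back. Hence neighbours are joined by a sequence of free moves and passes inside one pin.

\begin{definition}
A function $f\colon M_T\to G$ has \textbf{depth at most $d$}, where $d\ge0$, if every $\Delta_ef$ has depth at most $d-1$. Only the zero function has negative depth. We write $f\equiv_d g$ if $f-g$ has depth at most $d$.
\end{definition}

Functions of depth at most 0 are constant.

\begin{lemma}\label{depth}
Let $f$ have depth at most $d$.
\begin{enumerate}[label=(\alph*)]
\item For every substitution $r$, the function $f\circ r$ has depth at most $d$.
\item If $r_0,r_1$ are neighbours, then $f\circ r_1-f\circ r_0$ has depth at most $d-1$.
\item If $g$ is integer-valued of depth at most $d'$, then $gf$ has depth at most $d+d'$.
\end{enumerate}
\end{lemma}

\begin{proof}
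We use induction. The function in (b) is a sum of terms $\pm(\Delta_ef)\circ s$, with $s$ a substitution, so (b) follows from (a) for $d-1$. Since $r\circ e_0$ and $r\circ e_1$ are neighbours, (a) follows from (b). Part (c) follows from $\Delta_e(gf)=(\Delta_eg)(f\circ e_1)+(g\circ e_0)\Delta_ef$.
\end{proof}

For a return arc $\beta$, choose a free basis of $F_\beta$ consisting of one loop $y$ around each older pin $P$. If $e=(\beta,P)$, the finger cuts $\beta$ into two return arcs. With a suitable standard context for $T_e$ they have coordinates $u,v\in F_\beta$, and
\begin{equation}\label{uv}
e_0(u,v)=uv,\qquad e_1(u,v)=uyv,
\end{equation}
the other coordinates being unchanged. In particular, left multiplication by $y$ is the pass $e$ with $u=1$.

Say that a function on a group has \emph{Magnus degree at most $d$} if its linear extension vanishes on $J^{d+1}$, where $J$ is the augmentation ideal. This property passes to subgroups. If $F$ is generated by a set $Y$, then
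\[
J_{F\times\Gamma'}^{\,d+1}=\sum_{y\in Y}(y-1)J_{F\times\Gamma'}^{\,d}+J_{\Gamma'}^{\,d+1}.
\]
We therefore have the following test.

\begin{lemma}\label{fox}
A function $f$ on $F\times\Gamma'$ has Magnus degree at most $d$ if its restriction to $\Gamma'$ does, and each function $w\mapsto f(yw)-f(w)$, $y\in Y$, has Magnus degree at most $d-1$. \qed
\end{lemma}

\subsection{A Poincar\'e lemma}
A \emph{pass cochain} on $T$ is a family $c$ of functions $c_e\colon M_{T_e}\to G$, one for each pass $e$. An example is $\Delta f=(\Delta_ef)$.

A pass $e'$ of $T_e$ determines a pass of $T$, also written $e'$. There are neighbours $\rho_0,\rho_1\colon M_{(T_e)_{e'}}\to M_{T_{e'}}$, which put the finger of $e$ in position $0$ or $1$ and lead the finger of $e'$ to its pin in $T$. For $d\ge1$, we say that $c$ is \emph{$d$-closed} if the following conditions hold.
\begin{enumerate}[label=(C\arabic*)]
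\item For all $e,e'$ we have $\Delta_{e'}c_e\equiv_{d-2}c_{e'}\circ\rho_1-c_{e'}\circ\rho_0$.
\item Suppose that a sequence of free moves and passes inside one pin leads from a substitution back to itself. Then the sum of the corresponding terms $\pm c_e\circ s$ has depth at most $d-1$.
\end{enumerate}
For $c=\Delta f$, (C1) is an equality and the sum in (C2) is zero. So $c-\Delta f$ is $d$-closed whenever $c$ is.

\begin{lemma}\label{magnus}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For any standard context, a function on $M_T=\Gamma_T$ has depth at most $d$ if and only if it has Magnus degree at most $d$.
\item Let $d\ge1$ and let $c$ be $d$-closed. If $c_e$ has depth at most $d-1$ for the passes of all return arcs, then the same is true for all passes.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear for $d\le0$. Let $d\ge1$ and assume (a) for smaller values and all types.

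We prove (b) by downward induction on the time of the arc. Let $e=(\alpha,P)$, where $\alpha$ is a new arc ending at a pin $Q$. In $T_e$ the arc $\alpha$ is cut into a return arc $\alpha'$ and a new arc $\alpha''$. Merge $P_e$, a short arc $\alpha''$ and $Q$ into a single pin. This gives a type $T^*$ and a substitution $r\colon M_{T^*}\to M_{T_e}$. Take the image of a standard context of $T^*$ as the standard context of $T_e$. Then $r$ identifies the factors $F_{\alpha'}$ of $\Gamma_{T^*}$ and $\Gamma_{T_e}$.

Every return arc of $T_e$ other than $\alpha'$ is a return arc of $T$. For a pass $e'$ of such an arc, (C1) and Lemma~\ref{depth}(b) show that $\Delta_{e'}c_e$ has depth at most $d-2$. By Lemma~\ref{fox} it is enough to bound the Magnus degree of $c_e$ on $F_{\alpha'}$ by $d-1$. So it is enough to show that $c_e\circ r$ has depth at most $d-1$.

Inside the merged pin, first perform the pass from $e_0\circ r$ to $e_1\circ r$. Next slide $Q$ once around $P$, backwards along $\alpha$, so that $\alpha$ returns to its original shape. This uses only free moves. Indeed, $Q$ may cross $\alpha$ and all earlier arcs, and it pushes or drags the later ones. The picture now differs from $e_0\circ r$ only in arcs later than $\alpha$. Restore them by free moves and passes. By (C2), $c_e\circ r$ is congruent modulo depth $d-1$ to a sum of terms belonging to later arcs. This proves (b).

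Now we prove (a). If $f$ has depth at most $d$, its differences under left multiplication by generators are restrictions of functions $\Delta_ef$. They have Magnus degree at most $d-1$, and Lemma~\ref{fox} applies. Conversely, let $f$ have Magnus degree at most $d$. For a pass of a return arc, \eqref{uv} gives $\Delta_ef(u,v)=f(u(y-1)v)$, with $f$ extended linearly. This has Magnus degree at most $d-1$, hence depth at most $d-1$. Apply (b) to $\Delta f$.
\end{proof}

\begin{proposition}\label{poincare}
Let $d\ge1$ and let $c$ be a $d$-closed pass cochain. There is a function $\psi\colon M_T\to G$ such that every $c_e-\Delta_e\psi$ has depth at most $d-1$.
\end{proposition}

\begin{proof}
List the return arcs as $\beta_1,\dots,\beta_m$, with coordinates $w_1,\dots,w_m$. In the left Cayley graph of $\Gamma_T$, consider the edges $w_i\mapsto yw_i$ on which $w_1=\dots=w_{i-1}=1$. They form a spanning tree. Each is a pass, so it has a value under $c$. Choose $\psi$ so that $c'=c-\Delta\psi$ vanishes on this tree.

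We show by induction on $i$ that $c'_e$ has depth at most $d-1$ for the passes $e$ of $\beta_i$. We use Lemma~\ref{magnus}(a) and the coordinates \eqref{uv}. For $l<i$, the differences of $c'_e$ under the generators of $F_{\beta_l}$ have degree at most $d-2$, by (C1), Lemma~\ref{depth}(b) and the induction hypothesis. By Lemma~\ref{fox} we may restrict to $w_1=\dots=w_{i-1}=1$.

On this subgroup, consider left multiplication of $u$ by a generator. Both terms on the right of (C1) are now values of $c'$ on the tree, so they vanish. The difference of $c'_e$ therefore has degree at most $d-2$. By Lemma~\ref{fox} we may restrict further to $u=1$. There $c'_e$ is itself a value on the tree, and is zero.

Lemma~\ref{magnus}(b) takes care of the new arcs.
\end{proof}

\subsection{Gauss diagram formulae}
The \emph{code} of a generic context is the chord diagram of its crossings, drawn on the outer arcs, with each chord labelled by its planar sign. A \emph{formula of size $d$} is a sum, over the subdiagrams of the code with at most $d$ chords, of an element of $G$ depending only on the subdiagram.

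\begin{lemma}\label{gauss}
A rotation invariant function $f\colon M_T\to G$ of depth at most $d$ is given on generic contexts by a formula of size $d$.
\end{lemma}

\begin{proof}
We use induction on $d$, and for fixed $d$ on the number of pins. There is nothing to prove if $d\le0$ or if there are no pins.

Call an operation on codes a \emph{replication} if it replaces each chord by a set of chords, in such a way that deleting a chord beforehand amounts to deleting its set afterwards. A formula of size $d$ composed with a replication is again a formula of size $d$: group its terms according to the original chords involved.

Let $D$ be a generic context. Let $Q$ be the pin whose first visit comes last, and let $\alpha$ be the new arc ending at $Q$. Drag $Q$ backwards along $\alpha$, turning it with the curve. If $Q$ has $m$ visits, the other $2m-1$ strands attached to it trail behind, parallel to the part of $\alpha$ already traversed. Let $Q$ pass across every strand that it meets. At each stage the code is obtained from that of $D$ by a replication. Indeed, each crossing on the traversed part has become a row or a grid of crossings, whose order and planar signs are prescribed by $T$ and by the original planar sign.

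At the end $\alpha$ has no crossings. If $Q$ is the only pin, the other arcs lie in the simply connected complement of $Q\cup\alpha$. The final value of $f$ is then independent of $D$. Otherwise we merge $Q$, $\alpha$ and the pin at the start of $\alpha$. The final value is then $f\circ r$ evaluated on a context with fewer pins, and by induction it is a formula of size $d$ in $D$.

It remains to add up the changes of $f$. There is one for each end of a chord $\kappa$ of $D$ lying on $\alpha$. At that moment $Q$ crosses either one strand or $2m-1$ parallel strands. Enlarge $Q$ to contain this event. The change is $f\circ r_1-f\circ r_0$, where $r_0,r_1$ are neighbours determined by the subdiagram $\{\kappa\}$ and the chosen end. This function is rotation invariant and has depth at most $d-1$, so it is a formula of size $d-1$. It is evaluated on a code obtained by replicating the chords other than $\kappa$. Summing over $\kappa$ gives a formula of size $d$.
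\end{proof}

\section{Construction of the formulae}\label{sec:formula}

We now prove (ii)$\Rightarrow$(iii). Let $\phi$ be polynomial of degree at most $n$.

Fill one pin of a type $T$ with a local 1-chain and the others with local 0-chains. Denote these fillings together by $y$, and call the sum of their orders the order of $y$. Given a generic context, make all its crossings descending and evaluate $\phi$. This defines a function $\phi[y]$.

Suppose that $y$ has order at least $k$ and that $\phi$ vanishes on negligible chains of order at least $k$. Then $\phi[y]$ is a rotation invariant function on $M_T$. Indeed, a free move lifts to a sequence of negligible moves, since an arc crossing a pin is earlier than all its visits and so passes on top. The invariance then follows from \eqref{comm}.

Consider the following property $\mathrm P(k)$ of $\phi$.
\begin{enumerate}[label=(\alph*)]
\item $\phi$ vanishes on every chain of order at least $k$ made of R1 moves and negligible moves.
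\item Let $y$ consist of an R3 basis element of order $o$ in one pin, and $j$ further pins containing one mark each. If $o+j\ge k$, then $\phi[y]$ has depth at most $n-2-j$.
\end{enumerate}
Property $\mathrm P(n+1)$ holds, because $\phi$ vanishes on $I^{n+1}$.

\begin{proposition}\label{step}
Let $0\le k\le n$. If $\phi$ satisfies $\mathrm P(k+1)$, then $\phi-\delta\psi$ satisfies $\mathrm P(k)$ for some $\psi\colon C_0\to G$.
\end{proposition}

The proof occupies Sections~\ref{s1}--\ref{s5}. Put $d=n-k$. Every 0-cochain that we use is zero on basis elements of order different from $k$. Subtracting its coboundary therefore preserves $\mathrm P(k+1)$.

\subsection{Marked plane curves}\label{s1}
Let $S$ be a chord diagram on a line with $k$ chords. Let $Y_S$ be the space of plane long curves $\gamma$ with times $s_i<t_i$, ordered as in $S$, such that $\gamma(s_i)=\gamma(t_i)=p_i$ for $1\le i\le k$. It is an affine bundle over an open simplex, so it is contractible. Let $Y_S^+\subset Y_S$ be defined by the conditions
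\[
\gamma'(s_i)\ne0,\qquad\gamma'(t_i)\ne0,\qquad \gamma(t)\ne p_i\ \text{ for } t>s_i,\ t\ne t_i .
\]
Tangencies at the points $p_i$ are allowed. Let $T_S$ be the type with one pin for each chord, whose two visits are those of a standard planar-positive crossing. Write $M_S=M_{T_S}$.

\begin{lemma}\label{YS}
The components of $Y_S^+$ are simply connected, and $\pi_0(Y_S^+)=M_S/\Z^{2k}$. The generators $a_1,\dots,a_{2k}$ of $\Z^{2k}$ act by substitutions which are neighbours of the identity. There are functions $\tau_1,\dots,\tau_{2k}\colon M_S\to\Z$ of depth at most $1$ such that $\tau_i\circ a_j=\tau_i+\delta_{ij}$.
\end{lemma}

\begin{proof}
A branch can be turned in a small neighbourhood of its marked point. So the directions of the $2k$ marked branches define a Serre fibration $Y_S^+\to(S^1)^{2k}$. Straightening the branches shows that the fibre is weakly equivalent to the space of contexts of type $T_S$. A generator of $\pi_1((S^1)^{2k})$ acts by turning one branch through $2\pi$, which leaves a double spiral in its pin.

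Let $\theta_i$ and $\theta_i'$ be the total changes of $\frac1{2\pi}\arg(\gamma(t)-p_i)$ over $(s_i,t_i)$ and over $(t_i,\infty)$. After subtracting constants they are integer-valued functions on $M_S$. A pass changes each by a constant, so they have depth at most 1. Turning the first branch at $p_i$ changes $(\theta_i,\theta_i')$ by $(-1,0)$, and turning the second changes it by $(1,-1)$. The other pairs do not change. Thus the functions $-\theta_i-\theta_i'$ and $-\theta_i'$ serve as the $\tau$'s. In particular the action is free, and Lemma~\ref{coord} gives the remaining assertions.
\end{proof}

\subsection{Negligible moves}\label{s2}
Each wall crossed by a generic path in $Y_S^+$ lifts to a negligible singular move with $k$ marks. Two such lifts differ by a negligible chain of order at least $k+1$, so $\phi$ has the same value on them. Summing gives a value for the path. We claim that it is zero on loops.

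By Lemma~\ref{YS} a loop bounds a disc in $Y_S^+$. We take the disc to be generic, so that its curves have finitely many multiple and singular points. Given a point of the disc, choose a height function with negative derivative. Raise it in a very small neighbourhood of each $t_i$ so that $z(t_i)=z(s_i)$ and the two branches are transverse in space. The result is a singular knot whose double points are exactly those of $S$. At $p_i$ every other strand is earlier than $s_i$ and lies above both branches. Elsewhere the knot is descending.

This lift extends continuously to a neighbourhood in $Y_S^+$, and all singular moves in that neighbourhood are negligible. Subdivide the disc finely. Each small loop then lifts to a null-homotopic loop of singular knots made of negligible moves, so its value is zero. This proves the claim.

Integrating from a base point in each component of each $Y_S^+$ gives a 0-cochain. After subtracting its coboundary, we may assume that
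\begin{equation}\label{negl}
\phi\text{ vanishes on negligible chains of order at least }k.
\end{equation}

If $k=n$, all lifts of a wall of $Y_S$ have the same value. We then use the same argument on the contractible space $Y_S$, with a generic height function subject to $z(s_i)=z(t_i)$. In this case we may assume in addition that
\begin{equation}\label{top}
\phi\text{ vanishes on all singular moves with $n$ marks.}
\end{equation}

\subsection{Estimates}\label{s3}
From now on we assume $\mathrm P(k+1)$ and \eqref{negl}.

\begin{lemma}\label{est}
If $y$ has order at least $k+1$, then $\phi[y]\equiv_{d-1}0$. If $y$ is a combination of moves each having at least $k$ marks outside it, then $\phi[y]\equiv_{d-2}0$.
\end{lemma}

\begin{proof}
Expand $y$ in the basis. The terms of order $k$ occur only in the second case, where they are descending moves and vanish by \eqref{negl}. The R1 and R2 terms of higher order vanish by $\mathrm P(k+1)$. Each remaining term is a function as in part (b) of $\mathrm P(k+1)$, composed with a substitution. In the first case $j\ge k-1$, since $o\le2$. In the second case $j\ge k$.
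\end{proof}

Let $e$ be a pass, and let $x$ be a filling of the pins by 0-chains. Denote by $\pi_ex$ the 1-chain, in the pins of $T_e$, in which the finger moves from position 0 to position 1 by sliding under everything. Its value under $\phi$ does not depend on the details of the sliding.

For the type $T_S$, let $x_S$ be the filling by one planar-positive mark in each pin. Define a pass cochain on $T_S$ by
\[
c_e=\phi[\pi_ex_S].
\]

\begin{lemma}\label{diff}
Let $y$ be a filling with one 1-chain, of order at least $k$, and let $x$ be a filling by 0-chains.
\begin{enumerate}[label=(\alph*)]
\item $\Delta_e\phi[y]\equiv_{d-1}\phi[\pi_e\partial y]$. If $y$ is a combination of singular moves with at least $k$ marks, this holds with $\equiv_{d-2}$.
\item If $x$ has order at least $k+1$, then $\phi[\pi_ex]\equiv_{d-2}0$.
\item Suppose that $x$ consists of tangles with $k$ marks in all, each planar-positive. Suppose that the pin of $e$ contains exactly one mark, and that this mark lies on its first visit. Then $\phi[\pi_ex]\equiv_{d-2}c_e\circ\rho$, where $\rho$ is the substitution given by the plane picture of $x$, with the finger led to the mark.
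\item Let $d\ge1$. If $y$ is a combination of singular moves with $k$ marks and $\partial y$ has order at least $k+1$, then $\phi[y]$ has depth at most $d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{comm}, $\phi[\pi_e\partial y]$ is the difference between the values on $y$ after and before the sliding. After the sliding, the crossings of the finger need not be descending. Making them descending changes the chain by copies of $y$ with additional marks outside the moves. These have order at least $k+1$. For singular moves they have at least $k$ marks outside the move. Apply Lemma~\ref{est}.

(b) The chain $\pi_ex$ is a combination of singular moves with at least $k+1$ marks. Each has at least $k$ marks outside it.

(c) Slide the finger up to the mark, perform the standard sliding under the mark, and then slide it to its final position. In the first and third stages all $k$ marks are outside the moves. The second stage gives $c_e\circ\rho$, up to changes of unmarked crossings. Such changes contribute moves with at least $k$ marks outside them.

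(d) By (a) and (b), every $\Delta_e\phi[y]$ has depth at most $d-2$.
\end{proof}

\subsection{R3 moves}\label{s4}

\begin{lemma}\label{gauge}
After subtracting a coboundary which preserves \eqref{negl}, every $c_e$ has depth at most $d-1$.
\end{lemma}

\begin{proof}
For $d=0$ this is \eqref{top}. Let $d\ge1$ and fix $S$.

The cochain $c$ is $d$-closed. For (C1), apply Lemma~\ref{diff}(a) to $y=\pi_ex_S$. Modulo order $k+1$, the boundary $\partial y$ is the difference of the descending pictures with the finger in positions 1 and 0. Parts (b) and (c) of that lemma then give (C1). For (C2), lift the passes to the chains $\pi_ex_S$ and the free moves to negligible moves. Their sum has boundary of order at least $k+1$, so part (d) applies.

By Proposition~\ref{poincare} there is $\tilde\psi\colon M_S\to G$ such that every $c_e-\Delta_e\tilde\psi$ has depth at most $d-1$. We must make $\tilde\psi$ invariant under $\Z^{2k}$.

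Join the identity to $a_i$ by free moves and passes inside a pin. Close up this sequence by turning the branch back, which takes only negligible singular moves. By Lemma~\ref{diff}(d), the sum of $c$ along the sequence has depth at most $d-1$. The same is true of the sum of $c-\Delta\tilde\psi$. Hence $\tilde\psi\circ a_i-\tilde\psi$ has depth at most $d-1$.

For a multi-index $r$, let $\nabla^r$ be the corresponding iterated difference with respect to $a_1,\dots,a_{2k}$. By Lemma~\ref{depth}(b), $\nabla^r\tilde\psi$ has depth at most $d-|r|$ for $r\ne0$. Define
\[
\psi(w)=\tilde\psi\bigl(a^{-\tau(w)}w\bigr)=\sum_{|r|\le d}\ \prod_i\binom{-\tau_i(w)}{r_i}\,\nabla^r\tilde\psi(w),
\]
where the second equality is Newton's formula. This function is $\Z^{2k}$-invariant. A pass changes $\tau_i$ by a constant, so $\binom{-\tau_i}{r_i}$ has depth at most $r_i$. By Lemma~\ref{depth}(c), $\psi-\tilde\psi$ has depth at most $d$. Thus every $c_e-\Delta_e\psi$ has depth at most $d-1$.

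By Lemma~\ref{YS}, $\psi$ is a function on $\pi_0(Y_S^+)$. It defines a 0-cochain on the basis elements whose marks form $S$. Its coboundary vanishes on negligible chains of order $k$, and takes the value $\Delta_e\psi$ on $\pi_ex_S$. Subtract it, and do this for every $S$.
\end{proof}

\begin{lemma}\label{all}
Suppose that every $c_e$ has depth at most $d-1$, and that \eqref{top} holds if $d=0$. Then part (b) of $\mathrm P(k)$ holds. Moreover, $\phi[y]$ has depth at most $d$ for every $y$ of order at least $k$.
\end{lemma}

\begin{proof}
Only the case $o+j=k$ is new. If $o=0$, the function vanishes by \eqref{negl}.

Let $o=1$. We must show that $\phi[y]$ has depth at most $d-1$. For $d=0$ use \eqref{top}, so let $d\ge1$. If the marked crossing of the triangle is $23$, the move is negligible. We may therefore suppose that the mark lies on strand 1.

Turning one branch of a planar-negative mark through a tangency makes it planar-positive. This is a singular path of R2 moves. By \eqref{negl} and \eqref{comm}, we may apply such paths in the other pins, and attach them to the two ends of the R3 move, without changing $\phi[y]$. So we may assume that all marks are planar-positive at both ends of $y$. Lemma~\ref{diff}(a),(c) now gives, for every pass $e$,
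\[
\Delta_e\phi[y]\equiv_{d-2}c_e\circ\rho_1-c_e\circ\rho_0,
\]
where $\rho_0,\rho_1$ are the neighbours defined by the two ends. The right side has depth at most $d-2$. Hence $\phi[y]$ has depth at most $d-1$.

Together with Lemma~\ref{est}, this shows that every singular move with at least $k$ marks gives a function of depth at most $d-1$. Now let $y$ be any filling of order at least $k$. The chain $\pi_e\partial y$ is a combination of such singular moves. By Lemma~\ref{diff}(a), $\phi[y]$ has depth at most $d$. For $o=2$ we have $d=n-2-j$, as required.
\end{proof}

\subsection{R1 moves}\label{s5}
It remains to make $\phi$ vanish on the creation of a marked curl in the presence of $k-1$ other marks. Such a move determines a chord diagram $S$ and a chord $i$ of $S$ with consecutive ends. Fix $(S,i)$. As in the proof of Lemma~\ref{all}, we may take the other marks to be planar-positive. Changes of unmarked crossings do not matter here, since $\phi$ vanishes on R1 chains of order at least $k+1$.

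Let $T'$ be obtained from $T_S$ by giving the $i$th pin a single visit, from its first entry to its last exit. Let $u\colon M_{T'}\to G$ be the value of $\phi$ on the creation of a planar-positive marked curl in this pin. By Lemma~\ref{all}, $u$ has depth at most $d$. The incoming arc may cross the pin freely, and $u$ is rotation invariant. Hence $u$ is unchanged if the outgoing arc is given a spiral about the pin, or if the pin is placed on the loop of a small curl.

A planar-negative curl gives the same function. To see this, take the null-homotopic loop around a ramphoid cusp. It creates a curl, creates a second curl on the loop of the first, and removes both by an R2 move. Subtract the descending version of this loop from the ascending one. By \eqref{negl} and $\mathrm P(k+1)$, only two terms survive, namely ``ascending minus descending'' for each curl. The curls have opposite planar signs. Rewritten as ``positive minus negative'', the relation says that the two functions are equal.

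Define $\psi\colon M_S\to G$ by deleting the outer arc between the two visits of the $i$th pin and then applying $u$. In coordinates the deletion forgets one factor of $\Gamma_{T_S}$. So $\psi$ has depth at most $d$, by Lemma~\ref{magnus}(a). It is invariant under turning a branch of the $i$th pin, by the remark on spirals. It is invariant under turning a branch of any other pin, by \eqref{negl} and \eqref{comm}. Thus $\psi$ is a function on $\pi_0(Y_S^+)$, and it defines a 0-cochain.

On a small marked curl of either planar sign, $\psi$ takes the value $u$. Hence $\phi-\delta\psi$ vanishes on the moves belonging to $(S,i)$. It still satisfies \eqref{negl} and the hypotheses of Lemma~\ref{all}. When $d=0$ the function $\psi$ is constant, so \eqref{top} is preserved as well.

This correction does not undo earlier ones. It does not affect the moves belonging to $(S',i')$ with $S'\ne S$. On a move belonging to $(S,i')$ with $i'\ne i$, the value of $\delta\psi$ is that of $\phi$ on creating the curl $i$ when the curl $i'$ is present. By \eqref{comm}, this equals the value of $\phi$ on creating $i'$ when $i$ is present. It is zero if $(S,i')$ has already been treated.

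We treat the finitely many pairs $(S,i)$ in turn. Then part (a) of $\mathrm P(k)$ holds, and Lemma~\ref{all} gives part (b). This proves Proposition~\ref{step}. \qed

\subsection{End of the proof of Theorem~\ref{main}}
By Proposition~\ref{step} we may assume $\mathrm P(0)$. Then $\phi$ vanishes on all R1 moves, all R2 moves, and all R3 moves with strand 1 on top.

Let $p$ be an R3 move, and let $X$ be its set of ascending crossings outside the triangle. An ascending crossing equals the descending one plus or minus a mark, according to its planar sign. Hence
\[
p=\sum_{B\subset X}\pm\,p_B,
\]
where $p_B$ has the same triangle as $p$, marks at $B$, and all other outside crossings descending.

Put the triangle and the marks in pins. The type is determined by the Gauss subdiagram formed by the triangle and $B$, since the planar signs determine the cyclic order of the strands around each pin. By $\mathrm P(0)$, the value $\phi(p_B)$ is a rotation invariant function of the context, of depth at most $n-2-|B|$. By Lemma~\ref{gauss} it is a sum over sets $R$ of at most $n-2-|B|$ further crossings. The term indexed by $(B,R)$ depends only on the full type and direction of the move, on the chord diagram formed by the triangle and $B\cup R$ with its planar signs, and on the subset $B$.

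Group the terms according to $B\cup R$. The sum for a given set $B\cup R$ depends only on the direction of the move and on the Gauss diagram $A$ formed by the triangle and these arrows. It changes sign when the move is reversed. Therefore
\[
\phi(p)=\operatorname{sign}(p)\sum_A\langle A,p\rangle\,g_A,
\]
where each $A$ has at most $n-2$ contributing arrows. This proves (ii)$\Rightarrow$(iii), with the additional normalization. The implication (iii)$\Rightarrow$(ii) was shown in Section~\ref{sec:cocycles}, and (i)$\Leftrightarrow$(ii) is Proposition~\ref{vass}. \qed

\section{Classes of order 4 and pairings with loops}\label{sec:four}

\begin{proof}[Proof of Theorem~\ref{four}]
We use two known results.

First, consider the part of the first page of the Vassiliev spectral sequence which contributes to $H^1$. In orders $1,2,3,4$ its dimensions are $0,0,1,2$ over $\Q$ and $0,0,1,3$ over $\Z/2\Z$. See Turchin's tables \cite[Tables 2 and 7]{Tur07}, and also \cite[Proposition 1]{Vas01} for orders up to 3. So the classes of order at most 4 form a space of dimension at most 3 over $\Q$ and at most 4 over $\Z/2\Z$.

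Second, $\alpha_3^1,\beta_1,\beta_2,\beta_3$ are cocycles of combinatorial order at most 4, and their classes over $\Z/2\Z$ are linearly independent \cite[Theorems 2 and 3]{Zha26}. The pairings computed in \cite{Zha26} include the following, where $\frac12[f,f]_0$ is the half bracket loop:
\[
\begin{array}{c|rrr}
&\alpha_3^1&\beta_1&\beta_2\\\hline
\Rot(4_1)&-1&0&0\\
\Rot(3_1^+)&1&0&-1\\
\frac12[3_1^+,3_1^+]_0&0&-1&-3
\end{array}
\]
This matrix has determinant 1.

By Theorem~\ref{main}, all four classes have Vassiliev order at most 4. The dimension bounds now give the bases over $\Q$ and $\Z/2\Z$. The group $H^1(\K;\Z)$ embeds in $H^1(\K;\Q)$, so an integral class of order at most 4 is a rational combination of $\alpha_3^1,\beta_1,\beta_2$. It takes integer values on the three loops above. Since the matrix is invertible over $\Z$, its coefficients are integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pair}]
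Theorem~1 of \cite{Zha26} gives the three stated bounds for any cocycle of combinatorial order at most $n$ with coefficients in a field. By Theorem~\ref{main}, $\xi$ has such a representative.
\end{proof}

\end{document}
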